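\documentclass[11pt]{amsart}

\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title[Distortion in metabelian groups of finite Pr\"ufer rank]{An elementary approach to distortion in metabelian groups of finite Pr\"ufer rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Cleary and Mart\'inez-P\'erez estimated word length in a class of metabelian groups of finite Pr\"ufer rank, and used the estimate to obtain undistorted embeddings in metabelian constructible groups. We give a short proof of both theorems, based on the pigeonhole principle and arithmetic with Laurent polynomials. It needs neither their semisimplicity hypothesis nor their splitting hypothesis.
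\end{abstract}

\maketitle

\section{Introduction}

A group is {\sl constructible} if it can be reached from the trivial group in finitely many steps, each of which forms a finite extension, an amalgamated product or an HNN extension out of groups already obtained. Metabelian constructible groups have {\sl finite Pr\"ufer rank}: for some $r$, every finitely generated subgroup can be generated by $r$ elements. In the other direction, Baumslag and Bieri \cite{BB} showed that every torsion-free finitely generated metabelian group of finite Pr\"ufer rank is a subgroup of a metabelian constructible group.

Cleary and Mart\'inez-P\'erez \cite{CM} studied when such an embedding of a group $G$ is undistorted. The essential point is to determine the word length $\|\cdot\|_G$ on an abelian subgroup $B$ containing $G'$. For certain polycyclic groups this had been done by Arzhantseva and Osin \cite[Lemma 4.6]{AO}. In general the elements of $B$ are rational vectors, and their denominators matter as much as their numerators. Following \cite{CM}, fix a basis of $B\otimes\Q$, and for a vector $b$ with coordinates $r_i/s_i$ in lowest terms put
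$$\mu_E(b)=\sum_i|r_is_i|.$$
Call $g\in G$ {\sl hyperbolic} if the linear map of $B\otimes\Q$ induced by conjugation by $g$ has no complex eigenvalue of modulus $1$. The symbol $\sim$ denotes equality up to multiplicative and additive constants.

\begin{theoremA}\label{length}
Let $G$ be a finitely generated group of finite Pr\"ufer rank and let $G'\leq B\leq G$. Assume that
\begin{itemize}
\item[i)] $B$ is abelian and torsion-free,
\item[ii)] some $g\in G$ is hyperbolic.
\end{itemize}
Then for $b\in B$ we have
$$\|b\|_G\sim\ln(\mu_E(b)+1).$$
\end{theoremA}

The estimate leads to an embedding theorem, in which torsion is allowed.

\begin{theoremA}\label{embedding}
Let $G$ be a finitely generated group of finite Pr\"ufer rank and let $G'\leq B\leq G$ with $B$ abelian. If some $g\in G$ is hyperbolic, then $G$ is an undistorted subgroup of a metabelian constructible group.
\end{theoremA}

These statements contain \cite[Theorem 1.1]{CM} and \cite[Theorem 1.3]{CM} respectively. Both of those results also require $g$ and $B$ to lie in a finitely generated subgroup acting semisimply on $B$. The first assumes moreover that $G$ is torsion-free and that either $B=G'$ or $G$ splits over $B$, and the second assumes that $G$ splits over $B$.

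The purpose of this note is the proof. The only earlier one we know is that of \cite{CM}, where most of the work goes into the upper bound for $\|b\|_G$. There the problem is reduced to abelian-by-cyclic groups by means of the invariant of Bieri, Neumann and Strebel \cite{BNS} and a finiteness theorem for its complement. Integer vectors are treated with expanding and contracting subspaces. Denominators are treated in rings of algebraic integers, using the class number, bounded B\'ezout identities and the factorization of ideals in a Galois closure. We keep these three stages, but settle each with one short lemma.
\begin{itemize}
\item[i)] By counting, two commuting rational matrices satisfy a relation with coefficients $0,\pm1$. This allows us to merge two generators into one (Lemma \ref{merge}).
\item[ii)] Rounding a Laurent series writes an integer vector with logarithmically many bounded digits (Lemma \ref{round}).
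\item[iii)] Division by a prime costs a bounded number of further digits (Lemma \ref{divide}). This replaces all the algebraic number theory.
\end{itemize}
Apart from textbook facts, everything we use is proved below.

Several of the devices are borrowed. The count in i) is the one behind Siegel's lemma, and the substitution that follows it comes from Nagata's proof of Noether normalization. The series in ii) is the fundamental homoclinic point of algebraic dynamics, where rounding is a standard way to produce bounded digits; see Einsiedler and Schmidt \cite{ES} and Lind and Schmidt \cite{LS}. Digit expansions with logarithmic control on the carries were applied to the geometry of abelian-by-cyclic groups by Warshall \cite{W}, and Jankauskas and Thuswaldner \cite{JT} determined which rational matrices admit finite one-sided expansions. The constructible group in Theorem \ref{embedding} is essentially that of Baumslag and Bieri. One could also approach these questions by realizing $G$ as a cocompact lattice in a locally compact group with real and $p$-adic factors, as in the work of Cornulier and Tessera \cite{CT}. No such structure theory is needed here.

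\section{Heights and quasi-equivalences}\label{preliminaries}

\begin{notation}\label{standing}
For non-negative functions $\phi,\phi'$ on a set, $\phi\preccurlyeq\phi'$ means that $\phi\leq C\phi'+C$ for some constant $C$, and $\phi\sim\phi'$ means that $\phi\preccurlyeq\phi'\preccurlyeq\phi$. A finitely generated subgroup $G$ of a finitely generated group $\Gamma$ is {\sl undistorted} if $\|\cdot\|_G\preccurlyeq\|\cdot\|_\Gamma$ on $G$. Without a subscript, $\|\cdot\|$ is the sum of the absolute values of the coordinates of a vector, or of the coefficients of a polynomial.

Throughout, $G$ is finitely generated of finite Pr\"ufer rank, $B\geq G'$ is an abelian subgroup and $g\in G$ is hyperbolic. We set $Q=G/B$, $V=B\otimes\Q$ and $n=\dim V$. We write $B$ additively and let $G$ act by $y\cdot b=yby^{-1}$; this action factors through the abelian group $Q$. Until the last paragraph of Section \ref{proofs} we assume that $B$ is torsion-free, so that $B\subseteq V$.
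\end{notation}

We shall use two familiar finiteness facts.
\begin{itemize}
\item[(F1)] $B$ is a finitely generated $\Z Q$-module, because $G$ is finitely generated and $Q$ is finitely presented.
\item[(F2)] A finitely generated module whose additive group is torsion and of finite Pr\"ufer rank $r$ is finite. Indeed, some integer $\nu\geq1$ kills the module, so every finitely generated subgroup has order at most $\nu^r$.
\end{itemize}

It is convenient to replace $\mu_E$ by the usual logarithmic height. For $v\in\Q^n$ put
$$h(v)=\min\{\ln(d+\|a\|)\mid v=a/d,\ a\in\Z^n,\ 1\leq d\in\Z\}.$$
The minimum is attained when $d$ is the least common denominator of the coordinates.

\begin{lemma}\label{height}
The height has the following properties.
\begin{itemize}
\item[i)] For every affine map $L:\Q^n\to\Q^{n'}$ there is a constant $C$ such that $h(Lv)\leq h(v)+C$ for all $v$.
\item[ii)] $h(v)\sim\ln(\mu_E(v)+1)$.
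\end{itemize}
\end{lemma}

\begin{proof}
For i), write $L(a/d)=(Ma+dc)/(md)$ with a fixed integer matrix $M$, integer vector $c$ and integer $m\geq1$.

For ii), let $v=a/d$ with $d$ least, let $r_i/s_i$ be the coordinates of $v$ in lowest terms with $s_i\geq1$, and put $\mu=\mu_E(v)$. From $s_i\leq d$ and $|r_i|\leq|a_i|$ we get $\mu+1\leq(d+\|a\|)^2$. From $d\leq\prod s_i\leq(\mu+1)^n$ and $\|v\|\leq\mu$ we get $d+\|a\|=d(1+\|v\|)\leq(\mu+1)^{n+1}$.
\end{proof}

By i), a change of basis alters $h$ by a bounded amount. We may therefore use $h$ on any finite-dimensional rational vector space and compute it in any basis.

\section{The lower bound}\label{lower}

We first place $G$ in a split extension, by the standard argument that a central element without fixed vectors kills cohomology.

\begin{lemma}\label{split}
There is an embedding $G\to V\rtimes Q$ of the form $y\mapsto(c(y),yB)$ with $c(b)=b$ for all $b\in B$.
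\end{lemma}

\begin{proof}
The commutator $[g,y]=gyg^{-1}y^{-1}$ lies in $B$, and
$$[g,yy']=[g,y]+y\cdot[g,y'],\qquad [g,b]=(g-1)\cdot b\quad(b\in B).$$
On $V$ the map $g-1$ is invertible and commutes with the action of $G$. Hence $c(y)=(g-1)^{-1}\cdot[g,y]$ satisfies $c(yy')=c(y)+y\cdot c(y')$ and $c(b)=b$. The first identity says that the given map is a homomorphism, and the second implies that it is injective.
\end{proof}

From now on we regard $G$ as a subgroup of $V\rtimes Q$, so the next statement applies in particular to $\Gamma=G$.

\begin{proposition}\label{lowerbound}
Let $P$ be a group acting linearly on $V$ and let $\Gamma\leq V\rtimes P$ be finitely generated. Then $h(v)\preccurlyeq\|v\|_\Gamma$ for $v\in\Gamma\cap V$.
\end{proposition}

\begin{proof}
Let $(v,q)\in\Gamma$ act on $V$ by the affine map $w\mapsto v+q\cdot w$. By Lemma \ref{height} i), there is a constant $C$ such that each generator of $\Gamma$, and each inverse of a generator, raises heights by at most $C$. An element $v\in\Gamma\cap V$ sends $0$ to $v$, and $h(0)=0$. Hence $h(v)\leq C\|v\|_\Gamma$.
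\end{proof}

\section{The upper bound}\label{upper}

\subsection{Reduction to a single automorphism}

\begin{lemma}\label{merge}
Let $M,N\in\mathrm{GL}_n(\Q)$ commute, and assume that $N$ has no eigenvalue of modulus $1$. For all large $j$, the matrix $T=MN^j$ has no eigenvalue of modulus $1$, and the ring $\Z[M^{\pm1},N^{\pm1}]$ is a finitely generated module over $\Z[T^{\pm1}]$.
\end{lemma}

\begin{proof}
Commuting matrices are simultaneously triangularizable over $\C$, so every eigenvalue of $T$ has the form $\alpha\beta^j$, with $\alpha$ an eigenvalue of $M$ and $\beta$ an eigenvalue of $N$. As $|\beta|\neq1$, the first assertion follows.

Consider the $2^{j^2}$ formal sums $\sum_{0\leq r,s<j}\epsilon_{rs}M^rN^s$ with $\epsilon_{rs}\in\{0,1\}$. Let $m$ be a common denominator for the entries of $M$ and $N$. After multiplication by $m^{2j}$, each sum is an integer matrix with entries of absolute value at most $K^j$, where $K$ does not depend on $j$. So the sums take at most $(2K^j+1)^{n^2}$ values, and for large $j$ two of them coincide. Subtracting these two and substituting $M=TN^{-j}$, we obtain
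$$\sum_{0\leq r,s<j}\eta_{rs}T^rN^{s-jr}=0,\qquad \eta_{rs}\in\{0,\pm1\}\text{ not all zero}.$$
The exponents $s-jr$ are pairwise distinct. Thus $N$ is a root of a Laurent polynomial over $\Z[T^{\pm1}]$ whose highest and lowest coefficients are units. It follows that $N$ and $N^{-1}$ are integral over $\Z[T^{\pm1}]$. Since $\Z[M^{\pm1},N^{\pm1}]=\Z[T^{\pm1}][N,N^{-1}]$, this proves the second assertion.
\end{proof}

\begin{proposition}\label{reduction}
There is a hyperbolic $t\in G$ such that $B$ is a finitely generated $\Z[t^{\pm1}]$-module.
\end{proposition}

\begin{proof}
Start with $t=g$ and generators $y_1,\ldots,y_k$ of $G$. By (F1), $B$ is finitely generated over the commutative ring of endomorphisms $\Z[t^{\pm1},y_1^{\pm1},\ldots,y_k^{\pm1}]$. By Lemma \ref{merge}, this remains true, and $t$ remains hyperbolic, if we delete $y_k$ and replace $t$ by $y_kt^j$ for a large $j$. Repeat until no $y_i$ is left.
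\end{proof}

\subsection{Expansions with bounded digits}\label{digits}

Let $R=\Z[x^{\pm1}]$. Fix a polynomial $f\in\Z[x]$ of degree $\delta\geq1$ which has no root of modulus $1$ and is primitive, that is, nonzero modulo every prime. For $k\geq0$ put
$$D_k=\Big\{\sum_{i=-k}^ku_ix^i\in R\ \Big|\ |u_i|\leq\|f\|\text{ for all }i\Big\}.$$
For $u\in R$, let $\rho(u)$ be the least $k$ with $u\in D_k+fR$, or $\infty$ if there is no such $k$. It depends only on the class of $u$ modulo $f$.

\begin{lemma}\label{round}
For $a\in\Z[x]$ of degree less than $\delta$ we have $\rho(a)\preccurlyeq\ln(\|a\|+1)$.
\end{lemma}

\begin{proof}
The function $1/f$ is holomorphic on an open annulus containing the unit circle. Its Laurent coefficients there decay exponentially in both directions, and they are real because $f$ has real coefficients. So there are constants $K>0$ and $0<\theta<1$, depending only on $f$, such that on this annulus
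$$\frac af=\sum_{i\in\Z}\gamma_ix^i\qquad\text{with $\gamma_i$ real and }|\gamma_i|\leq K\|a\|\theta^{|i|}.$$
Round each $\gamma_i$ towards zero to an integer $w_i$. Then $w_i=0$ for $|i|>k$, where $k=\lceil\log_{1/\theta}(K\|a\|+1)\rceil$. Hence $w=\sum w_ix^i$ lies in $R$, and
$$a-fw=f\sum_{i\in\Z}(\gamma_i-w_i)x^i.$$
The left side is an element of $R$ with exponents in $[-k,k+\delta]$. As $|\gamma_i-w_i|<1$, the right side shows that its coefficients have absolute value at most $\|f\|$. Therefore $\rho(a)\leq k+\delta$.
\end{proof}

\begin{lemma}\label{divide}
For every $u\in R$ and every prime $p$ we have $\rho(u)\leq\rho(pu)+\delta$.
\end{lemma}

\begin{proof}
Suppose that $pu=v+fw$ with $v\in D_k$ and $w\in R$. Replacing $u$ and $w$ by $u-fw'$ and $w-pw'$ for a suitable $w'\in R$, we may assume that the coefficients of $w$ lie in $\{0,\ldots,p-1\}$. The coefficients of $pu$ then have absolute value at most $\|f\|+(p-1)\|f\|$, so those of $u$ have absolute value at most $\|f\|$.

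Reduction modulo $p$ gives $\bar f\bar w=-\bar v$. Here $\bar f$ is nonzero with exponents in $[0,\delta]$, and $\bar w$ has exactly the same exponents as $w$. In a product of nonzero Laurent polynomials over a field, the highest exponents add and so do the lowest. So all exponents of $w$ lie in $[-k-\delta,k]$, and all exponents of $pu=v+fw$ lie in $[-k-\delta,k+\delta]$. Thus $u\in D_{k+\delta}$.
\end{proof}

\subsection{The upper bound for elements in $B$}

\begin{theorem}\label{upperbound}
With Notation \ref{standing}, we have $\|b\|_G\preccurlyeq h(b)$ for $b\in B$.
\end{theorem}

\begin{proof}
Take $t$ as in Proposition \ref{reduction} and let $x$ act on $V$ as $t$, so that $B$ is a finitely generated $R$-module. By the rational canonical form, $V=\bigoplus_i\Q[x]e_i$ for some nonzero vectors $e_i$, which we scale to lie in $B$. Each summand is finite-dimensional, hence also invariant under $x^{-1}$. The submodule $B_0=\bigoplus_iRe_i$ of $B$ spans $V$, so $B/B_0$ is torsion, and it is finite by (F2).

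By Lemma \ref{height} i), subtracting one of finitely many coset representatives of $B_0$ and then projecting to a summand raises the height by a bounded amount. Since word length is subadditive, it suffices to treat elements $b=ue$, where $u\in R$ and $e$ is one of the $e_i$.

Let $f\in\Z[x]$ be a primitive polynomial generating the annihilator of $e$ in $\Q[x]$, and let $\delta$ be its degree. The roots of $f$ are eigenvalues of $t$, so Subsection \ref{digits} applies. Computing heights in the basis $e,xe,\ldots,x^{\delta-1}e$ of $\Q[x]e$, we have
$$db=ae,\qquad h(b)=\ln(d+\|a\|)$$
for an integer $d\geq1$ and some $a\in\Z[x]$ of degree less than $\delta$. As $du-a$ kills $e$, it is divisible by $f$ in $\Q[x^{\pm1}]$, hence in $R$ by Gauss's lemma. So $\rho(du)=\rho(a)$. Now $d$ is a product of at most $\log_2d$ primes, and Lemmas \ref{divide} and \ref{round} give
$$k:=\rho(u)\leq\rho(a)+\delta\log_2d\preccurlyeq h(b).$$
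Changing $u$ by a multiple of $f$ does not change $b$, so we may assume that $u=\sum u_ix^i\in D_k$. In multiplicative notation,
$$b=\prod_{i=-k}^kt^ie^{u_i}t^{-i}=t^{-k}\,e^{u_{-k}}\,t\,e^{u_{-k+1}}\,t\cdots t\,e^{u_k}\,t^{-k}.$$
This is a word of length at most $4k+(2k+1)\|f\|$ in the fixed elements $t$ and $e$. Hence $\|b\|_G\preccurlyeq k\preccurlyeq h(b)$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{length}]
Lemma \ref{split} and Proposition \ref{lowerbound} give $h(b)\preccurlyeq\|b\|_G$, and Theorem \ref{upperbound} gives the reverse inequality. Now apply Lemma \ref{height} ii).
\end{proof}

For the second theorem, note that a group with a constructible normal subgroup and polycyclic quotient is constructible. Indeed, it is obtained from that subgroup by finitely many finite extensions and semidirect products with $\Z$, and the latter are HNN extensions.

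\begin{proof}[Proof of Theorem \ref{embedding}]
Assume first that $B$ is torsion-free. Identify $V$ with $\Q^n$, and regard $G$ as a subgroup of $V\rtimes Q$ by Lemma \ref{split}. Choose an integer $m\geq2$ such that, for every $y$ in a finite symmetric generating set of $G$, the vector $c(y)$ and the matrix of $y$ have entries in $\Z[1/m]$. Let $\langle z\rangle$ be an infinite cyclic group, with $z$ acting on $V$ as multiplication by $m$. Then $G$ is contained in the metabelian group
$$\Gamma=\Z[1/m]^n\rtimes(Q\times\langle z\rangle).$$
The kernel of the projection $\pi:\Gamma\to Q$ is $\Z[1/m]^n\rtimes\langle z\rangle$, the ascending HNN extension of $\Z^n$ along multiplication by $m$. So $\Gamma$ is constructible, and in particular finitely generated.

Let $y\in G$. Lifting a geodesic word for $\pi(y)=yB$ to $G$, we write $y=y_0b$ with $b\in B$ and
$$\|y_0\|_G\preccurlyeq\|\pi(y)\|_Q\preccurlyeq\|y\|_\Gamma.$$
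By Theorem \ref{upperbound} for $G$ and Proposition \ref{lowerbound} for $\Gamma$,
$$\|b\|_G\preccurlyeq h(b)\preccurlyeq\|b\|_\Gamma\preccurlyeq\|y_0\|_G+\|y\|_\Gamma\preccurlyeq\|y\|_\Gamma.$$
Adding the two estimates gives $\|y\|_G\preccurlyeq\|y\|_\Gamma$, as required.

In general, let $F$ be the torsion subgroup of $B$. It is a finitely generated $\Z Q$-module, by (F1) and because $\Z Q$ is Noetherian. By (F2) it is finite, say of order $\nu$, and $B/\nu B$ is finite too. Thus $G/\nu B$ is polycyclic and metabelian. If $\nu b\in F$, then $b\in F$ and $\nu b=0$; so $F\cap\nu B=0$. The case already treated, applied to $B/F\leq G/F$, makes $G/F$ an undistorted subgroup of a metabelian constructible group $\Gamma$. We obtain an embedding
$$G\hookrightarrow G/F\times G/\nu B\leq\Gamma_1:=\Gamma\times G/\nu B,$$
and $\Gamma_1$ is metabelian and constructible. Finally, since $F$ is finite, for $y\in G$ we have
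\[\|y\|_G\preccurlyeq\|yF\|_{G/F}\preccurlyeq\|yF\|_\Gamma\preccurlyeq\|y\|_{\Gamma_1}.\qedhere\]
\end{proof}

\end{document}
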